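\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\p}{\partial}
\begin{document}
\title{\bf Domains with the prolate spheroidal property\\ in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bispectral problem originates in the question of when time and band
limiting commutes with a differential operator. We study this question for
domains in $\R^n$ and elliptic operators of any order. We prove that a domain
with $C^1$ boundary admits such an operator if and only if it is an ellipsoid,
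and that a convex polytope admits one if and only if it is a product of
simplices. For an arbitrary domain the boundary has to be algebraic, of degree
at most $2n$. We also give explicit commuting operators for any pair of
ellipsoids, for simplices and for unit balls of matrices.
\end{abstract}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

This paper is concerned with the question from which the bispectral problem
grew. Let $A$ and $B$ be bounded sets in $\R^n$. Cutting a function off
outside $A$, and then its Fourier transform outside $B$, gives the operator of
\emph{time and band limiting} on $L^2(A)$:
\begin{equation}\label{T}
T_{A,B}f(x)=\int_A K(x-y)f(y)\,dy,\qquad
K(x)=\frac1{(2\pi)^n}\int_B e^{ix\cdot z}\,dz .
\end{equation}
For $A=(-1,1)$ and $B=(-c,c)$ it commutes with the prolate spheroidal operator
\begin{equation}\label{prolate}
\p_x(1-x^2)\p_x-c^2x^2
\end{equation}
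(see \cite{SP}). This fact, which D.~Slepian called a lucky accident
\cite{S2}, turns the eigenvalue problem for $T_{A,B}$ into a differential
equation. One would like to know when the accident happens again.

There are two ways to look for it. The first is to keep the intervals and
replace $e^{ixz}$ by another kernel. Prompted by limited angle tomography
\cite{G}, J.~J.~Duistermaat and F.~A.~Gr\"unbaum \cite{DG} were led in this
way to bispectral functions. G.~Wilson \cite{W} described those of rank one.
B.~Bakalov, E.~Horozov and M.~Yakimov \cite{BHY} constructed families of every
rank by Darboux transformations of Bessel and Airy functions. W.~R.~Casper and
M.~Yakimov \cite{CY} then produced commuting differential operators for the
self-adjoint members of these families in ranks one and two.

The second way is to keep the Fourier kernel and vary the shape of $A$ and $B$
in dimension $n\ge2$. Here much less is known. Slepian \cite{S1} treated two
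balls, and products of known cases are immediate. Analogs on spheres and some
other homogeneous spaces were found in \cite{GLP}, and second order operators
commuting with filtered Fourier transforms were studied in \cite{BD}. For
other regions the eigenfunctions are computed without a differential equation
(see e.g.\ \cite{SW}). To our knowledge there has been no classification of
the admissible shapes, even in the plane.

We fix the terminology. A \emph{domain} is a nonempty bounded open set which
is the interior of its closure; it need not be connected. The set $B$ is
bounded, measurable and of positive measure. Let $D$ be a differential
operator with smooth bounded coefficients on a domain $A$. We say that $D$
\emph{commutes} with $T=T_{A,B}$ if
$$
DTf=TDf \ \text{ on } A\qquad\text{for all } f\in C^\infty(\R^n).
$$
This is the sense in which \eqref{prolate} commutes. It holds whenever $T$ has
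an orthonormal basis of eigenfunctions which are eigenfunctions of $D$ with
real eigenvalues (Lemma~\ref{eigen}). We call $D$ \emph{elliptic} if it has
positive order and its principal symbol has no zeros on
$A\times(\R^n\setminus0)$. The domain $A$ has the \emph{prolate spheroidal
property} if, for at least one $B$, the operator $T_{A,B}$ commutes with an
elliptic differential operator.

Our main results are the following.

\begin{theorem}\label{smooth}
A domain in $\R^n$ with $C^1$ boundary has the prolate spheroidal property if
and only if it is an ellipsoid. If $A$ and $B$ are any two ellipsoids, then
$T_{A,B}$ commutes with an elliptic operator of order two.
\end{theorem}

\begin{theorem}\label{polytope}
An open convex polytope in $\R^n$ has the prolate spheroidal property if and
only if it is affinely equivalent to a product of simplices. The commuting
operator can then be chosen of order two.
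\end{theorem}

Both rest on a statement which needs no regularity at all.

\begin{theorem}\label{general}
Let $A$ be a domain and let $D$ be an operator of order $m\ge1$ commuting with
$T_{A,B}$.

{\rm(i)} The coefficients of $D$ are polynomials of degree at most $m$.

{\rm(ii)} If $D$ is elliptic at one point of $A$, then $\p A$ lies in a real
algebraic hypersurface of degree at most $2n$.
\end{theorem}

The order of the operator is not restricted in these theorems, and
Theorem~\ref{smooth} assumes neither convexity nor symmetry. Thus in the plane
an annulus, a smooth oval other than an ellipse, a trapezoid which is not a
parallelogram, and a hexagon all fail, whatever the set $B$. The triangle
succeeds. The bound $2n$ is attained by the cube. Some condition like
ellipticity is necessary: if $A$ and $B$ are invariant under the rotations of
the $(x_1,x_2)$-plane, then $x_1\p_2-x_2\p_1$ commutes with $T_{A,B}$, however
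irregular the sets are.

We briefly describe the ideas. As in \cite{W,BHY,CY}, the first tool is the
bispectral involution, which here is the Fourier transform of differential
operators. It exchanges the order with the degree of the coefficients, and
comparing the two sides gives Theorem~\ref{general}~(i). Next, in the
direction normal to $\p A$, a commuting operator is built from a Bessel
operator. This forces its symbol to vanish to high order at the boundary. On a
chord joining two parallel tangent hyperplanes the zeros use up the whole
degree of the symbol. We get an exact identity on every such chord, and two
extremal arguments turn it into the equation of an ellipsoid.

The closest earlier work in method is that of D.~Bakry, S.~Orevkov and M.~Zani
\cite{BOZ} on second order operators with orthogonal polynomial
eigenfunctions, which they classify in the plane. The algebraicity of the
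boundary, the bound $2n$ and the polynomial $\ell$ of \eqref{ell} all have
their second order prototypes there.

The paper is organized as follows. Sect.~1 contains notation and two
elementary lemmas. In Sect.~2 we show that commuting operators belong to the
Weyl algebra and bound their degree. Sect.~3 describes the symbol at the
boundary and completes the proof of Theorem~\ref{general}. The ``only if''
parts of Theorems~\ref{smooth} and \ref{polytope} are proved in Sect.~4 and 5,
which are independent of each other. Sect.~6 gives explicit operators. They
prove the ``if'' parts and provide further examples. That section can be read
right after Proposition~\ref{weyl}.

\section{Preliminaries}

Here we introduce the algebras in which the commuting operators will be found,
compute the local model at a boundary point, and relate commutation to
eigenfunctions.

\subsection{Commutants and the Fourier transform}

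Let $\W$ be the Weyl algebra of differential operators on $\R^n$ with complex
polynomial coefficients, and let $D^t$ and $D^*$ be the formal transpose and
adjoint of $D$. Put $\hat f(z)=\int e^{-ix\cdot z}f(x)\,dx$. Then
$\widehat{Df}=\hat D\hat f$, where $D\mapsto\hat D$ is the isomorphism
$$
x_j\mapsto i\p_{z_j},\qquad \p_{x_j}\mapsto iz_j .
$$
It commutes with $*$, and the order of $\hat D$ is the largest degree of a
coefficient of $D$. Up to transposition it is the bispectral involution
attached to $e^{ix\cdot z}$.

For a bounded measurable set $S$ with characteristic function $\chi_S$ put
$$
\C(S)=\{D\in\W \mid D(\chi_Sf)=\chi_S\,Df\ \text{ for all }f\in C^\infty(\R^n)\}.
$$
This is an algebra containing the polynomials. Its defining condition is
equivalent to
\begin{equation}\label{green}
\int_S (Df)\,\bar g=\int_S f\,\overline{D^*g}\qquad
\text{for all } f,g\in C^\infty(\R^n),
\end{equation}
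so it is closed under $*$. The same holds for the algebra
$$
\C(A,B)=\{D\in\C(A)\mid \hat D\in\C(B)\}.
$$

We shall repeatedly use the following uniqueness property.
\begin{equation}\label{unique}
\text{If $F$ is a compactly supported distribution and $K*F=0$ on $A$, then $F=0$.}
\end{equation}
Indeed, $K*F$ is entire, so it vanishes identically. Hence the entire function
$\hat F$ vanishes almost everywhere on $B$, a set of positive measure.

\subsection{The half-line}

Let $Y(t)$ be the Heaviside function. It commutes with functions, with
$t\p_t$, and with $\p_tt\p_t=t^{-1}(t\p_t)^2$. For $t=x^2$ the last operator
becomes, up to a constant and a gauge transformation, the Bessel operator
$L_\beta$ of \cite{BHY} with $\beta=(\frac12,\frac12)$. The next lemma says
that no operator commuting with $Y$ has a less degenerate leading term than
the products of these.

\begin{lemma}\label{half}
Let $E$ be an ordinary differential operator of order at most $j$, with smooth
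coefficients near $t=0$, which commutes with multiplication by $Y$. Then the
coefficient of $\p_t^j$ in $E$ is divisible by $t^{\lceil j/2\rceil}$.
\end{lemma}

\begin{proof}
By Taylor's formula $E=E_0+\sum_{k=1}^j q_k(t\p_t)\p_t^k$, where $E_0$ is a
polynomial in $t\p_t$ with smooth coefficients and $q_k$ is a polynomial of
degree at most $j-k$. The operator $E_0$ commutes with $Y$. Since
$t\p_t\,\delta^{(l)}=-(l+1)\delta^{(l)}$, for every integer $i\ge0$ we have
$$
0=E(Yt^i)-Y\,E t^i=i!\sum_{k>i}q_k(i-k)\,\delta^{(k-i-1)} .
$$
So $q_k$ has the roots $-1,\dots,-k$. If the monomial $t^l\p_t^j$ with $l<j$
occurs in $E$, then $q_{j-l}$ has degree $l$. Therefore $l\ge j-l$.
\end{proof}

\subsection{Common eigenfunctions}

The operator $T=T_{A,B}$ is compact and self-adjoint on $L^2(A)$. By
\eqref{unique} it is injective, so its eigenfunctions extend to entire
functions.

\begin{lemma}\label{eigen}
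Let $\{\phi_j\}$ be an orthonormal basis of eigenfunctions of $T$. If
$D\phi_j=\lambda_j\phi_j$ on $A$ with real $\lambda_j$, then $D$ commutes with
$T$.
\end{lemma}

\begin{proof}
Let $T\phi_j=\mu_j\phi_j$. The extension of $\phi_j$ is
$\mu_j^{-1}K*(\chi_A\phi_j)$. If a compactly supported distribution $F$ is
orthogonal to all these extensions, then $K*F$ is orthogonal on $A$ to all
$\phi_j$, and $F=0$ by \eqref{unique}. Hence the $\phi_j$ span a dense
subspace of $C^\infty(\R^n)$. The identity
$\langle Df,g\rangle=\langle f,Dg\rangle$ in $L^2(A)$ holds on this subspace,
so it holds for all smooth $f,g$. Now both $\langle DTf,\phi_j\rangle$ and
$\langle TDf,\phi_j\rangle$ equal $\lambda_j\mu_j\langle f,\phi_j\rangle$.
\end{proof}

Conversely, a symmetric operator commuting with $T$ preserves its finite
dimensional eigenspaces, so the two operators have a common orthonormal
eigenbasis.

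\section{Commuting operators and the bispectral involution}

The purpose of this section is to prove Theorem~\ref{general}~(i). First we
identify the commuting operators with the elements of $\C(A,B)$. Then we prove
an inequality between order and degree in $\C(S)$ and apply it to $\hat D$.

\begin{proposition}\label{weyl}
An operator $D$ commutes with $T_{A,B}$ if and only if it is the restriction
to $A$ of an element of $\C(A,B)$.
\end{proposition}

\begin{proof}
If $D\in\C(A,B)$, then
$D(K*\chi_Af)=K*D(\chi_Af)=K*\chi_ADf$, as required.

Conversely, let $D$ have order $m$ and commute with $T_{A,B}$. Taking $f$ with
compact support in $A$ we get
\begin{equation}\label{kernel}
D_xK(x-y)=D^t_yK(x-y),\qquad x,y\in A .
\end{equation}
Fix a ball $A_0\subset A$. Let $\mathcal S$ be the space of operators of order
at most $m$, with smooth coefficients on $A_0$, which satisfy \eqref{kernel}
on $A_0\times A_0$. The entire functions $\p^\alpha K$, $|\alpha|\le m$, are
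linearly independent because $B$ has positive measure. So there are points
$y_i\in A_0$ for which the square matrix $\big((\p^\alpha K)(x-y_i)\big)$ has
a determinant which is not identically zero. Put $y=y_i$ in \eqref{kernel}.
Cramer's rule expresses the coefficients of $D$ as meromorphic functions of
$x$, depending linearly on the values of the coefficients of $D^t$ at the
$y_i$. Hence $\dim\mathcal S<\infty$. It also follows that if the coefficients
of our operator $D$ are polynomials on $A_0$, then they are the same
polynomials on all of $A$.

Applying $\p_{x_j}+\p_{y_j}$ to \eqref{kernel} shows that $\mathcal S$ is
stable under the commuting maps $[\p_j,\,\cdot\,]$. We claim that they are
nilpotent, i.e.\ that $\mathcal S\subset\W$. Otherwise $\mathcal S$ contains a
joint eigenvector $e^{\lambda\cdot x}P(\p)$ with $\lambda\ne0$ and $P\ne0$.
For it \eqref{kernel} reads
\begin{equation}\label{exp}
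e^{\lambda\cdot u}\,P(\p)K(u)=P(\p-\lambda)K(u).
\end{equation}
Both $P(\p)K$ and $P(\p-\lambda)K$ are nonzero entire functions of exponential
type, bounded on $\R^n$. Suppose that $\operatorname{Re}\lambda\ne0$. Restrict
$P(\p)K$ to a real line of direction $\operatorname{Re}\lambda$ on which it is
not identically zero. By \eqref{exp} the restriction $G(t)$ decays
exponentially as $t\to+\infty$. This is impossible, since a nonzero entire
function of exponential type which is bounded on $\R$ satisfies
$\int|\log|G(t)||\,(1+t^2)^{-1}dt<\infty$ (see \cite[Ch.~III]{Ko}). So
$\lambda=i\kappa$ with $\kappa$ real. The Fourier transform of \eqref{exp}
then gives $\chi_B(z-\kappa)=\chi_B(z)$ almost everywhere. As $B$ is bounded,
$\kappa=0$. This contradiction proves the claim.

Thus $D\in\W$, and \eqref{kernel} holds for all $x,y$ by analyticity. It says
that $D(K*F)=K*(DF)$ for every compactly supported distribution $F$. Taking
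$F\in C_c^\infty(\R^n)$ and using that the functions $\hat F$ are dense in
$C^\infty(\R^n)$, we get $\hat D\in\C(B)$. Taking $F=\chi_Af$, we see that
$K*\big(D(\chi_Af)-\chi_ADf\big)=DTf-TDf=0$ on $A$. So $D\in\C(A)$ by
\eqref{unique}.
\end{proof}

\begin{proposition}\label{degree}
Let $S$ be a bounded set of positive measure and let $E\in\C(S)$ be a nonzero
operator of order $m$. Then the degree $k$ in $x$ of its principal symbol is
at least $m$.
\end{proposition}

\begin{proof}
Suppose that $k<m$. Passing to $E^*E$ doubles both numbers, so by
\eqref{green} we may assume that $E$ is symmetric on the polynomials in
$L^2(S)$. For a polynomial $f\ne0$ we then have
$\|E^jf\|^2\le\|E^{j-1}f\|\,\|E^{j+1}f\|$, and hence
\begin{equation}\label{convex}
\frac{\|Ef\|}{\|f\|}\le\left(\frac{\|E^jf\|}{\|f\|}\right)^{1/j},\qquad j\ge1 .
\end{equation}
Choose $\xi\in\R^n$ at which the principal symbol is a nonzero polynomial in
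$x$, and put
$$
f_N(x)=\sum_{l=0}^{\kappa N}\frac{(iN\xi\cdot x)^l}{l!}.
$$
Here $\kappa$ is a fixed integer, so large that $f_N-e^{iN\xi\cdot x}$ and its
derivatives of order at most $m$ tend to zero uniformly on $S$ as
$N\to\infty$. Then $\|f_N\|^2$ tends to the measure of $S$, and for large $N$
the left-hand side of \eqref{convex} with $f=f_N$ is at least $c_1N^m$. Here
and below the $c_i$ are positive constants independent of $N$ and $\rho$.

Take any $\rho\ge1$ such that $S$ lies in the complex polydisc of radius
$\rho$ about $0$. On the polydisc of radius $2\rho$ we have
$|f_N|\le\rho^{\kappa N}e^{c_2N}$. Apply $E$ to $f_N$ exactly $j=2\kappa N$
times, decreasing the radius by $\rho/j$ each time. Let $J$ be the largest
degree of a coefficient of $E$. By Cauchy's inequalities each step multiplies
the supremum by at most $c_3(j^m\rho^{k-m}+j^{m-1}\rho^J)$. Now \eqref{convex}
gives, for large $N$,
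$$
c_1N^m\le c_4\,\rho^{1/2}\big(N^m\rho^{k-m}+N^{m-1}\rho^J\big).
$$
Letting $N\to\infty$ we get $c_1\le c_4\rho^{-1/2}$, which is false for large
$\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}~{\rm(i)}]
By Proposition~\ref{weyl}, $D\in\C(A,B)$. Let $k$ be the largest degree of a
coefficient of $D$. Then $\hat D\in\C(B)$ has order $k$ and coefficients of
degree at most $m$. Proposition~\ref{degree} gives $m\ge k$.
\end{proof}

\section{The symbol at the boundary}

In this section we prove Theorem~\ref{general}~(ii) and collect the local
facts needed later. The set $B$ will play no further role in the necessity
proofs.

Let $D\in\C(A,B)$ have positive order and be elliptic at some point of $A$.
Replace $D$ by $D^*D$. Then its order $m=2s$ is even, and its principal symbol
$\sigma(x,\xi)$ is a real polynomial with
\begin{equation}\label{deg}
\sigma\ge0,\qquad \deg_x\sigma\le m=2s .
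\end{equation}
We keep this notation until the end of Sect.~5.

\begin{lemma}\label{alg}
The boundary $\p A$ lies in a proper algebraic subset of $\R^n$.
\end{lemma}

\begin{proof}
Commuting $D$ with $m-1$ coordinate functions gives an element of $\C(A)$ of
order at most one. Its first order part is a constant multiple of the vector
field $X_\gamma$ with symbol $\p_\xi^\gamma\sigma$, $|\gamma|=m-1$. Hence
$X_\gamma\chi_A=0$. Let $Z$ be the algebraic set on which the $X_\gamma$ do
not span $\R^n$. If a covector $\eta$ annihilates all $X_\gamma(x)$, then
$\eta\cdot\p_\xi\sigma(x,\cdot)\equiv0$, and so $\sigma(x,\eta)=0$. Thus $Z$
contains no point of ellipticity. Outside $Z$ we have $\nabla\chi_A=0$. Since
$A$ is the interior of its closure, $\p A\subset Z$.
\end{proof}

It follows that $A$ is semialgebraic. Its boundary separates $\R^n$ locally,
so it has dimension $n-1$ at each of its points. Let $a$ be the product of the
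distinct irreducible real polynomials which vanish on an $(n-1)$-dimensional
piece of $\p A$. Then $a=0$ on $\p A$. Call a point of $\p A$ \emph{regular}
if $da\ne0$ there and near it $A$ is one of the sets $\{\pm a>0\}$. The
regular points are dense in $\p A$, and a polynomial vanishing at all of them
is divisible by $a$ (see \cite[Sect.~4.5]{BCR}).

Near a regular point take coordinates $(t,y)$ with $t=\pm a$ and
$A=\{t>0\}$. Write $\xi=\tau\,dt+\eta\cdot dy$.

\begin{proposition}\label{local}
In these coordinates
\begin{equation}\label{bessel}
\sigma=\sum_{j=0}^m t^{\lceil j/2\rceil}\,\tau^j\,c_j(t,y,\eta),
\end{equation}
where $c_j$ is a form of degree $m-j$ in $\eta$ with analytic coefficients.
\end{proposition}

\begin{proof}
Write $D=\sum_\beta E_\beta(t,y,\p_t)\,\p_y^\beta$. Since $Y(t)$ commutes with
$D$ and with $\p_y$, it commutes with each $E_\beta$, for every value of the
parameter $y$. The order of $E_\beta$ is at most $m-|\beta|$. It remains to
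apply Lemma~\ref{half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}~{\rm(ii)}]
Let $\sigma_x=\sigma(x,\cdot)$ and let $\sigma_{x_1}$ be positive definite.
There is a homogeneous $SL_n$-invariant $I$ of forms of degree $m$, of some
degree $e>0$, with $I(\sigma_{x_1})\ne0$. Otherwise, by the Hilbert--Mumford
criterion over $\R$ \cite{Ke}, a one-parameter subgroup of $SL_n(\R)$ would
contract $\sigma_{x_1}$ to zero. This is impossible, because the volume of
$\{\sigma_{x_1}\le1\}$ is finite and invariant.

By \eqref{deg}, $I(\sigma_x)$ is a nonzero polynomial in $x$ of degree at most
$em$. By \eqref{bessel}, for small $t>0$ the form $\sigma_x$ is obtained from
a form with bounded coefficients by the substitution
$\tau\mapsto\sqrt t\,\tau$. A linear substitution $g$ multiplies $I$ by
$(\det g)^{em/n}$. Hence $I(\sigma_x)=O(t^{em/2n})$ near each regular point.
So every irreducible factor of $a$ divides $I(\sigma_x)$ at least $em/2n$
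times, and $\deg a\le2n$.
\end{proof}

By \eqref{bessel}, $\p_\tau\sigma$ is divisible by $t$. Therefore
\begin{equation}\label{ell}
\ell(x,\xi)=\frac{\nabla a(x)\cdot\p_\xi\sigma(x,\xi)}{a(x)}
\end{equation}
is a polynomial, and $\deg_x\ell\le m-1$. In the local coordinates
$\ell=t^{-1}\p_\tau\sigma$.

\begin{corollary}\label{vanish}
Let $x_0$ be a regular point and let $\nu\neq0$ be a covector normal to $\p A$
at $x_0$.

{\rm(i)} For all vectors $v,w$ with $\nu\cdot v=0$ we have
$\sigma(x_0+\epsilon v+\epsilon^2w,\nu)=O(\epsilon^m)$.

{\rm(ii)} If $\nu\cdot d=1$ and $x=x_0-\rho d$, then
$\rho\,\ell(x,\nu)+m\,\sigma(x,\nu)=O(\rho^{s+1})$.

\noindent If $\p A$ is of class $C^1$, both statements hold at every
$x_0\in\p A$.
\end{corollary}

\begin{proof}
At $x_0$ the constant covector $\nu$ has components $\tau=\tau_0\ne0$ and
$\eta=0$. On the curve in (i) we have $t=O(\epsilon^2)$ and
$\eta=O(\epsilon)$. So every term of \eqref{bessel} is $O(\epsilon^m)$.

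On the line in (ii) we have $t=-\rho/\tau_0+O(\rho^2)$,
$\tau=\tau_0+O(\rho)$ and $\eta=O(\rho)$. The $j$-th term of \eqref{bessel}
and its $\tau$-derivative are $O(\rho^{m-\lfloor j/2\rfloor})$. This is
$O(\rho^s)$ for $j=m$ and $O(\rho^{s+1})$ for $j<m$. Hence
$$
\rho\,\ell=\frac\rho t\,\p_\tau\sigma
=-\tau\,\p_\tau\sigma+O(\rho^{s+1})=-m\sigma+O(\rho^{s+1}).
$$
Both statements say that certain polynomials in $(x_0,\nu,v,w,d)$ vanish. For
a $C^1$ boundary the normal is continuous, so they extend from the dense set
of regular points to all of $\p A$.
\end{proof}

\section{Smooth domains}

Here we prove the ``only if'' part of Theorem~\ref{smooth}. Let $\p A$ be of
class $C^1$ and let $\sigma>0$ on $A\times(\R^n\setminus0)$. We show in turn
that $A$ is convex, that it has a center, and that it is an ellipsoid.

\begin{lemma}\label{conv}
The domain $A$ is convex.
\end{lemma}

\begin{proof}
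Fix $\xi\ne0$. Let $x_+$ and $x_-$ be points of $\bar A$ at which $\xi\cdot x$
is largest and smallest. Take affine coordinates $(t,y)$ in which $t$ is a
function of $\xi\cdot x$ and $x_\pm=(\pm1,0)$. Write
$\sigma(x,\xi)=\sum_\alpha y^\alpha p_\alpha(t)$. By
Corollary~\ref{vanish}~(i) at $x_\pm$, the polynomial $p_\alpha$ is divisible
by $(1-t^2)^{\lceil(m-|\alpha|)/2\rceil}$. By \eqref{deg} its degree is at
most $m-|\alpha|$. Therefore
\begin{equation}\label{shape}
\sigma(x,\xi)=\sum_{j=0}^s q_{2s-2j}(y)\,(1-t^2)^j,
\end{equation}
where $q_i$ is a form of degree $i$. The points $(t,0)$ with $t<1$ close to
$1$ belong to $A$. So the constant $q_0$ is not zero.

Suppose that $\xi$ is also normal to $\p A$ at a point $(t_1,y_1)$ with
$|t_1|<1$. Let $P(y)$ be the restriction of \eqref{shape} to $t=t_1$. By
Corollary~\ref{vanish}~(i) it vanishes to order $m$ at $y_1$. It is even, so
it also vanishes to order $m$ at $-y_1$. As $\deg P\le m$, it vanishes on the
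segment $[-y_1,y_1]$. But $P(0)=q_0(1-t_1^2)^s\ne0$, a contradiction.

Thus every tangent hyperplane of $\p A$ supports $\bar A$. So $\p A$ does not
meet the interior of the convex hull of $A$. This interior is connected and
contains $A$, hence it equals $A$.
\end{proof}

A \emph{diameter} is a chord $[x_-,x_+]$ at whose ends the tangent hyperplanes
are parallel and distinct. We write its points as $x_c+td$, $-1\le t\le1$,
where $x_c$ is the midpoint. We normalize the common normal covector $\xi$ by
$\xi\cdot d=1$. The next identity is the key to the theorem.

\begin{proposition}\label{key}
On every diameter
\begin{equation}\label{identity}
(1-t^2)\,\ell(x_c+td,\xi)=-2m\,t\,\sigma(x_c+td,\xi).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{shape}, $\sigma=q_0(1-t^2)^s$ on the diameter. Apply
Corollary~\ref{vanish}~(ii) at $x_+$ with $\rho=1-t$, and at $x_-$ with
$\rho=-(1+t)$. We get
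$$
(1-t)\ell=-m\sigma+O\big((1-t)^{s+1}\big),\qquad
(1+t)\ell=m\sigma+O\big((1+t)^{s+1}\big).
$$
So the polynomial $(1-t^2)\ell+2mt\sigma$ vanishes to order $s+1$ at both
$t=1$ and $t=-1$. Its degree is at most $2s+1$, hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}, ``only if'']
Put the origin at a point where $|a|$ attains its maximum on $\bar A$. Since
$a=0$ on $\p A$, this point lies in $A$. We have $a(0)\ne0$ and
$\nabla a(0)=0$, so $\ell(0,\cdot)=0$ by \eqref{ell}. As $\sigma(0,\xi)\ne0$,
the identity \eqref{identity} shows that \emph{the origin is the midpoint of
every diameter passing through it}.

Let $\lambda>0$ be the least number with $-\bar A\subset\lambda\bar A$. Then
there is $x_+\in\p A$ such that $-x_+$ lies on the boundary of
$\lambda\bar A$. A hyperplane supporting $\lambda\bar A$ at this point also
supports $-\bar A$. So $[-x_+/\lambda,\,x_+]$ is a diameter through the
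origin. Hence $\lambda=1$ and $A=-A$.

Now $[-x_0,x_0]$ is a diameter for every $x_0\in\p A$. Let $M$ be minus the
Hessian matrix of $\log|a|$ at the origin; it is positive semidefinite. Near
$t=0$ we have
$$
\ell(tx_0,\xi)=\p_\xi\sigma(tx_0,\xi)\cdot(\nabla\log|a|)(tx_0)
=-t\,\p_\xi\sigma(0,\xi)\cdot Mx_0+O(t^2).
$$
Comparing with \eqref{identity}, we obtain
\begin{equation}\label{hess}
\p_\xi\sigma(0,\xi)\cdot Mx_0=2m\,\sigma(0,\xi)\ne0,
\end{equation}
where $\xi$ is the normal at $x_0$ with $\xi\cdot x_0=1$. In particular
$Mx_0\ne0$ for all $x_0\in\p A$, so $M$ is positive definite.

Let $x_0$ be a point of maximum or of minimum of $x\cdot Mx$ on $\p A$, and
let $\mu$ be the extremal value. Then $Mx_0$ is normal to $\p A$ at $x_0$, so
$Mx_0=\mu\xi$. By Euler's formula the left-hand side of \eqref{hess} equals
$\mu m\,\sigma(0,\xi)$. Hence $\mu=2$ for both the maximum and the minimum,
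and $A=\{x\cdot Mx<2\}$.
\end{proof}

\section{Polytopes}

In this section we prove the ``only if'' part of Theorem~\ref{polytope}. We
first show that the hyperplanes of the facets meet transversally, and then
that the linear relations among them split into independent blocks.

Let $A=\{a_1>0,\dots,a_N>0\}$, where the affine functions $a_i$ define the
facets. Put $\nu_i=da_i$ and $H_i=\{a_i=0\}$. Again $\sigma>0$ on
$A\times(\R^n\setminus0)$. Apply Proposition~\ref{local} to each facet, using
affine coordinates. Since the $a_i$ are pairwise coprime, we get
\begin{equation}\label{div}
\sigma\Big(x,\sum_i\lambda_i\nu_i\Big)
=\sum_{|k|=m}h_k(x)\prod_i\lambda_i^{k_i}\,a_i(x)^{\lceil k_i/2\rceil}
\end{equation}
with polynomials $h_k$. This has the following consequence.
\begin{quote}
$(*)$ If $\xi$ is a linear combination of the $\nu_i$ for which
$x_0\in H_i$, then $\sigma(\cdot,\xi)$ vanishes to order at least $s$ at
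$x_0$.
\end{quote}
The point $x_0$ need not belong to $\bar A$.

\begin{lemma}\label{simple}
If some of the $H_i$ have a common point, then their normals are linearly
independent.
\end{lemma}

\begin{proof}
Otherwise choose a minimal set $C$ of indices violating the statement. Then
$\sum_{i\in C}\beta_ia_i=0$ with all $\beta_i\ne0$. Put
$\Pi=\bigcap_{i\in C}H_i$ and let $U$ be the span of the $\nu_i$, $i\in C$.

We claim that for $\xi\in U$ the polynomial $\sigma(\cdot,\xi)$ vanishes to
order at least $s+1$ at every $x_0\in\Pi$. Put $\lambda_i=0$ for $i\notin C$
in \eqref{div}, and let $Q(x,\lambda)$ be the Taylor term of degree $s$ at
$x_0$. Only terms with all $k_i$ even contribute, so $Q$ is even in each
$\lambda_i$. Since $\sum\beta_i\nu_i=0$, we have $\beta\cdot\p_\lambda Q=0$.
By evenness this equation remains true when the sign of one $\beta_i$ is
changed. Hence $\p_{\lambda_i}Q=0$ for every $i\in C$. As $Q$ is homogeneous
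of degree $m$ in $\lambda$, it is zero. This proves the claim.

Let $\pi$ be the affine projection onto $\R^{\dim U}$ with $\pi^{-1}(0)=\Pi$.
Take $x\in A$. The ray from $0$ through $\pi(x)$ leaves the convex set
$\pi(\bar A)$ at a point $\pi(x')$, where $x'\in\bar A$ and
$\pi(x')\ne\pi(x)$. A supporting hyperplane there gives a nonzero $\xi\in U$
which attains its maximum on $\bar A$ at $x'$. Such a covector is a
combination of the normals of the facets containing $x'$. By $(*)$,
$\sigma(\cdot,\xi)$ vanishes to order $s$ at $x'$. The line through $x$ and
$x'$ meets $\Pi$ at a point different from $x'$, where the order is at least
$s+1$. By \eqref{deg}, $\sigma(\cdot,\xi)$ vanishes on this line. This
contradicts $\sigma(x,\xi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polytope}, ``only if'']
The map $x\mapsto(a_1,\dots,a_N)$ identifies $\R^n$ with an affine subspace
$\{\sum_ia_ig_i=g_0\}$ of $\R^N$, where the vectors $g_i$ span $\R^r$,
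$r=N-n$. Since $A$ is bounded, there is a relation $\sum\beta_i\nu_i=0$ with
all $\beta_i>0$. Equivalently, some linear form is positive on all of
$g_1,\dots,g_N$. After multiplying the $a_i$ by positive constants we may
therefore assume that parallel vectors among $g_1,\dots,g_N$ are equal. Let
$e_1,\dots,e_p$ be the distinct ones, and put
$u_\alpha=\sum_{g_i=e_\alpha}a_i$. The equations of the subspace become
\begin{equation}\label{gale}
\sum_{\alpha=1}^p u_\alpha e_\alpha=g_0 .
\end{equation}
If $p=r$, they say that every $u_\alpha$ is constant. Then $A$ is the product
of the simplices $\{a_i>0,\ \sum_{g_i=e_\alpha}a_i=u_\alpha\}$, and we are
done. Suppose that $p>r$.

Fix $x_1\in A$. Let $\Sigma$ be the affine subspace through $x_1$ given by
$$
a_i=\frac{a_i(x_1)}{u_\alpha(x_1)}\,u_\alpha\qquad\text{whenever } g_i=e_\alpha .
$$
The functions $u_\alpha$ identify $\Sigma$ with the solution set of
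\eqref{gale}, which has dimension $p-r>0$. For each subset $I$ such that
$\{e_\gamma\}_{\gamma\in I}$ is a basis of $\R^r$, let $v_I\in\Sigma$ be the
point with $u_\gamma=0$ for $\gamma\notin I$. All the remaining coordinates of
$v_I$ are nonzero. Otherwise $g_0$ would be a combination of fewer than $r$ of
the $g_i$, so $n+1$ of the $H_i$ would meet, contrary to Lemma~\ref{simple}.

Choose $\alpha$ such that $u_\alpha$ is not constant on $\Sigma$, and put
$\xi=du_\alpha$. By $(*)$, the restriction of $\sigma(\cdot,\xi)$ to $\Sigma$
vanishes to order $s$ along $u_\alpha=0$. So it equals $u_\alpha^s\phi$, where
$\deg\phi\le s$ and $\phi(x_1)\ne0$. If $\alpha\in I$, then by \eqref{gale}
$\xi$ is a combination of the $du_\gamma$ with $\gamma\notin I$. Hence, by
$(*)$ again, $\phi$ vanishes to order $s$ at $v_I$.

A polynomial of degree at most $s$ which vanishes to order $s$ at several
points is homogeneous about each of them. So it is invariant under the
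translations between them, and vanishes on their affine span. We show that the
points $v_I$ with $\alpha\in I$ span $\Sigma$. Fix one such $I$. The functions
$u_\gamma$, $\gamma\notin I$, are coordinates on $\Sigma$ with origin $v_I$.
For $\gamma\notin I$ the vector $e_\gamma$ is not parallel to $e_\alpha$. So
it can replace some $e_\delta$, $\delta\in I\setminus\{\alpha\}$, to give a
new basis $I'$ containing $\alpha$. The point $v_{I'}$ is a nonzero point of
the $u_\gamma$-axis. These points together with $v_I$ span $\Sigma$. Thus
$\phi=0$, a contradiction.
\end{proof}

\section{Explicit formulae and examples}

We now construct commuting operators. The first two examples complete the
proofs of Theorems~\ref{smooth} and \ref{polytope}. The other two show that
there are many more domains with the prolate spheroidal property among convex
bodies having both corners and curved faces. Apart from balls, boxes and their
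affine images, we have not found these examples in the literature. All of them
come from one criterion.

\begin{lemma}\label{crit}
Let $A$ and $B$ be convex domains. Let $p(x,z)$ be a polynomial of degree at
most two in $x$ and at most two in $z$. Suppose that

{\rm(a)} for almost every $x\in\p A$, with normal $\nu$, and for all $z$, the
value $p(x,z+\tau\nu)$ does not depend on $\tau$;

{\rm(b)} for almost every $z\in\p B$, with normal $\nu$, and for all $x$, the
value $p(x+\tau\nu,z)$ does not depend on $\tau$.

\noindent Then the operator $D$ with Weyl symbol $p$ commutes with $T_{A,B}$.
\end{lemma}

\begin{proof}
Write $p=z\cdot g(x)z+v(x)\cdot z+w(x)$ with $g$ symmetric. Then
$D=-\operatorname{div}(g\nabla)-iv\cdot\nabla$ plus a function. Condition (a)
says that $g\nu=0$ and $v\cdot\nu=0$ on $\p A$. So Green's formula has no
boundary terms, and \eqref{green} holds for $S=A$. The Weyl symbol of $\hat D$
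is $p(-\zeta,z)$, where $\zeta$ is dual to $z$. In the same way (b) gives
$\hat D\in\C(B)$. Now apply Proposition~\ref{weyl}.
\end{proof}

\begin{example}[Ellipsoids]
Let $A=\{a<0\}$ and $B=\{b<0\}$, where $a$ and $b$ are quadratic polynomials
with positive definite leading parts. Then
$$
p(x,z)=a(x)\,b(z)
$$
vanishes if $x\in\p A$ or $z\in\p B$, so (a) and (b) hold. The principal
symbol is $a(x)$ times a positive definite form, hence $D$ is elliptic in $A$.
This finishes the proof of Theorem~\ref{smooth}. No relation between the two
ellipsoids is needed. For the unit ball $A$ and
$B=\{\sum z_j^2/c_j^2<1\}$ we get, up to sign and an additive constant,
$$
\sum_{j=1}^n c_j^{-2}\,\p_j\,(1-|x|^2)\,\p_j-|x|^2 .
$$
\end{example}

\begin{example}[Simplices]
Let $x$ run over the hyperplane $x_0+\dots+x_n=1$ in $\R^{n+1}$, and let $z$
run over the dual space $\R^{n+1}/\R(1,\dots,1)$. For $c>0$ put
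$$
A=\{x_0>0,\dots,x_n>0\},\qquad B=\{z_0>z_1>\dots>z_n>z_0-c\},
$$
$$
p(x,z)=\sum_{j<k}x_jx_k\,(z_j-z_k)(z_j-z_k-c).
$$
On $x_j=0$ the symbol does not depend on $z_j$, which is (a). On
$z_j=z_{j+1}$ it depends on $x_j$ and $x_{j+1}$ only through their sum. On
$z_0-z_n=c$ the term with $(j,k)=(0,n)$ vanishes, and
$$
(z_0-z_k)(z_0-z_k-c)=(z_k-z_n)(z_k-z_n-c).
$$
So there it depends on $x_0$ and $x_n$ only through their sum. This is (b).
With $\p_{jk}=\p_j-\p_k$ the operator is, up to an additive constant,
$$
D=\sum_{j<k}\Big(-\p_{jk}\,x_jx_k\,\p_{jk}
+\frac{ic}2\big(x_jx_k\,\p_{jk}+\p_{jk}\,x_jx_k\big)\Big).
$$
Its principal symbol $\sum x_jx_k(z_j-z_k)^2$ is elliptic in $A$. For $n=1$ it
reduces to \eqref{prolate} by an affine change of variable and a gauge
transformation. For $n=2$ the sets $A$ and $B$ are triangles with mutually
perpendicular sides.

The prolate spheroidal property is preserved by affine maps, with the
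contragredient linear map applied to $B$. It is also preserved by products:
one takes the product of the sets $B$ and the sum of the second order
operators, with signs chosen to make their symbols positive. This finishes the
proof of Theorem~\ref{polytope}.
\end{example}

\begin{example}[Matrix balls]
Let $J$ be a linear space of real rectangular matrices which is closed under
$x\mapsto xx^Tx$, with the scalar product
$\langle x,z\rangle=\operatorname{tr}xz^T$ and its norm $|x|$. Let $A$ be the
open unit ball of $J$ for the operator norm $\|x\|$. Put $B=cA$ and
$$
p(x,z)=|z|^2+c^2|x|^2-\langle xz^Tx,z\rangle .
$$
By polarization, $J$ contains all $(xx^T)^kx$ together with $x$. If $\|x\|=1$,
the partial isometry $\nu=\lim_{k\to\infty}(xx^T)^kx$ lies in $J$, is an outer
normal to $A$ at $x$, and satisfies $x\nu^Tx=\nu$. This gives (a). Condition
(b) follows because $p(x,cz)$ is symmetric in $x$ and $z$. Ellipticity follows
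from $|\langle xz^Tx,z\rangle|\le\|x\|^2|z|^2$.

Row vectors give Slepian's case of two balls, and diagonal matrices give the
cube. One can also take all real, complex or quaternionic matrices of a given
size, or the symmetric, skew-symmetric or Hermitian ones.
\end{example}

\begin{example}[Clifford systems]
Let $P_0,\dots,P_k$ be symmetric matrices with
$P_iP_j+P_jP_i=2\delta_{ij}$, as in the construction of isoparametric
hypersurfaces in \cite{FKM}. Put
$\rho(x)=\big(\sum_i(P_ix\cdot x)^2\big)^{1/2}$ and
$$
A=\{|x|^2+\rho(x)<2\},\qquad B=cA,
$$
$$
p(x,z)=|z|^2+c^2|x|^2-\tfrac12(x\cdot z)^2-\tfrac12\sum_i(P_ix\cdot z)^2 .
$$
The set $A$ is convex, being the intersection of the cylinders
$(x+Px)\cdot x<2$ over all $P=\sum\theta_iP_i$ with $|\theta|=1$. For
$x\in\p A$ choose $\theta$ so that $P_ix\cdot x=\rho\,\theta_i$. Then
$\nu=x+Px$ is a normal, $x\cdot\nu=2$ and $P_ix\cdot\nu=2\theta_i$. These
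equalities give (a), and (b) follows by symmetry. The Gram matrix of
$x,P_0x,\dots,P_kx$ has largest eigenvalue $|x|^2+\rho(x)$, so the operator is
elliptic in $A$.
\end{example}

We close with what remains open. We have not determined all the sets $B$ which
can accompany a given $A$, although our theorems apply to $B$ whenever
$T_{B,A}$ also commutes with an elliptic operator. Nor have we classified
general convex bodies. Our necessity proofs use $B$ only through the bound
\eqref{deg}, and for bodies with both corners and curved faces this bound is
not enough to decide the question. For instance, the region
$|x_2|<1-x_1^2$, which occurs in \cite{BOZ}, carries an elliptic symbol
satisfying \eqref{deg} and \eqref{bessel}. A complete answer will have to use
the boundaries of $A$ and $B$ at the same time.

\end{document}
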